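\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2.3cm,right=2.3cm,top=2.3cm,bottom=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{\textbf{(#1)}}

\begin{document}

\title{Sharp well-posedness thresholds for non-linear stable driven SDEs}
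\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider McKean--Vlasov equations in $\R^d$ driven by a non-degenerate symmetric $\alpha$-stable process, $\alpha\in(0,2)$. The drift may grow linearly and the jump coefficient is uniformly elliptic. Both are $\beta$-H\"older in space and Lipschitz in the law for the distance dual to $\beta$-H\"older functions. Let $\gamma\in[0,1]$ be the $L^1$-regularity of the spectral measure of the noise, $\gamma=0$ meaning no regularity at all. We prove that, for $d\ge2$, weak well-posedness holds throughout this class if and only if $\alpha+\beta>1$ and either $\alpha+\gamma>1$, or $\alpha+\gamma=1$ and $\beta\ge\alpha$. In particular, the theorem of Frikha, Konakov and Menozzi extends to the whole range $\alpha+\beta>1$, and its absolute continuity assumption can be dropped when $\alpha>1$. When $\alpha<1$, uniqueness can fail for cylindrical noise and smooth coefficients.
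\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
X_t=\xi+\int_0^t b(s,X_s,[X_s])\,ds+\int_0^t\sigma(s,X_{s^-},[X_s])\,dZ_s,\qquad [\xi]=\mu,
\end{equation}
whose coefficients depend on the law $[X_s]$ of the solution. The noise $Z$ is a symmetric $\alpha$-stable process in $\R^d$, with $\alpha\in(0,2)$. In polar coordinates $z=r\theta$, its L\'evy measure is
\[
\nu(dz)=\frac{dr}{r^{1+\alpha}}\,\omega(d\theta),
\]
where the \emph{spectral measure} $\omega$ is a finite symmetric measure on the sphere $\Sp$.

Such equations describe the mean-field limit of interacting particle systems, see McKean \cite{McK} and Sznitman \cite{Szn}. For Lipschitz coefficients and a square integrable L\'evy noise, they were solved by Jourdain, M\'el\'eard and Woyczynski \cite{JMW}. El Jeddaoui \cite{ElJ} recently considered isotropic stable noise and possibly degenerate coefficients which are Lipschitz for a bounded Wasserstein distance. He proved uniqueness for $\alpha>1$, gave a counterexample with $\sigma(\delta_0)=0$ for $\alpha<1$, and left the case $\alpha=1$ open.

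When $\sigma$ is uniformly elliptic, one expects H\"older regularity to be enough. We refer to Chaudru de Raynal and Frikha \cite{CF} for the Brownian case. For stable SDEs with $\beta$-H\"older coefficients that do not depend on the law, Chen, Zhang and Zhao \cite{CZZ} proved weak well-posedness when $\alpha+\beta>1$, for every non-degenerate $\omega$. It can fail when $\alpha+\beta<1$, by an example of Tanaka, Tsuchiya and Watanabe \cite{TTW}.

The non-linear equation \eqref{SDE} was studied by Frikha, Konakov and Menozzi \cite{FKM}. They assume that the coefficients and their flat derivatives are $\beta$-H\"older ($\beta=2\eta$ in their notation), and that $\omega$ has a density with Lipschitz gradient. They obtain well-posedness for $\alpha\ge1$, and for $\alpha<1$ under the condition $\alpha>\beta\vee(1-\beta/2)$, which forces $\alpha>2/3$. Deng and Huang \cite{DH24} reached $\alpha\in(1/2,1]$ for isotropic noise, $\sigma$ Lipschitz in space, $b$ H\"older of order greater than $1-\alpha/2$, and a Lipschitz dependence on the law in the Wasserstein distance $W_\eta$ with $1-\alpha<\eta<\alpha$. They also cover all $\alpha\le1$ when $b$ does not depend on the law, and they give a counterexample at $\eta=1-\alpha$. Hao, Ren and Wu \cite{HRW} treated the whole range $\alpha+\beta>1$ and every non-degenerate $\omega$, but for additive noise and bounded drifts. More singular drifts have been considered when the noise is additive or $\sigma$ does not depend on the position, see \cite{CJM,DH23,Ye}.

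For a coefficient $\sigma$ depending on the position and the law, two questions remained, to our knowledge. Does well-posedness hold as soon as $\alpha+\beta>1$? And is the regularity of $\omega$, whose role is discussed in the appendix of \cite{FKM}, really needed? We answer both. Let $\gamma\in[0,1]$ be the regularity of $\omega$, measured in $L^1$. For $d\ge2$, the equation is well posed for all data with exponents $(\alpha,\beta,\gamma)$ if and only if
\begin{equation}\label{T}
\alpha+\beta>1\qquad\text{and}\qquad\Big[\ \alpha+\gamma>1,\quad\text{or}\quad\alpha+\gamma=1\ \text{ and }\ \beta\ge\alpha\ \Big].
\end{equation}
Thus the spectral measure has the same threshold $1-\alpha$ as the coefficients. This is a purely non-linear effect, since there is no such threshold in \cite{CZZ}. An arbitrary non-degenerate $\omega$ is allowed exactly when $\alpha>1$ or $\alpha=\beta=1$. We need no flat derivative, and the drift may grow linearly.

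As in \cite{FKM}, we freeze the law and look for a fixed point. As in \cite{DH24,HRW}, two frozen equations are compared through the Duhamel formula for the true semigroup. The regularity of this semigroup is obtained one frequency at a time. This method goes back to the frequency localized maximum principle of Wang and Zhang \cite{WZ} and was used for stable SDEs in \cite{Zhao,SX}. To handle an anisotropic $\omega$, we borrow from Li and Zhao \cite{LZ} the idea of localizing the frequencies in direction as well. What is new is the sharp modulus of continuity of the stable operator as a function of the matrix $\sigma$, the Osgood type argument on the line $\alpha+\gamma=1$, and the counterexamples showing that neither can be improved.

Section \ref{S2} contains the assumptions, the results, and the proof of well-posedness from a sensitivity estimate. That estimate is proved in Section \ref{S3}. The counterexamples are built in Section \ref{S4}. Three technical lemmas are proved in the appendices.

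\section{Overview: setting, assumptions and main results}\label{S2}

We write $|\cdot|$ for the Euclidean norm and the operator norm, $\|\cdot\|_\infty$ for the supremum norm in space, and $\ell(h):=\log(e+1/h)$.

\medskip
\noindent\textbf{The metric space of laws.} Fix $\beta\in(0,1]$ and $p\in[0,1]$ with $p<\alpha$. Let $\cP_p$ be the set of probability measures on $\R^d$ with a finite moment of order $p$, so that $\cP_0$ contains all of them. Set $\mathsf c(r):=r^\beta$ for $r\le1$ and $\mathsf c(r):=r^p$ for $r\ge1$, and
\[
\cF:=\big\{f:\R^d\to\R:\ |f(x)-f(y)|\le\mathsf c(|x-y|)\text{ for all }x,y\big\},\qquad
\bd(\mu,\mu'):=\sup_{f\in\cF}\int f\,d(\mu-\mu').
\]
This is the Kantorovich distance associated with the metric $\mathsf c(|x-y|)$, so $(\cP_p,\bd)$ is complete and separable \cite[Theorem 6.18]{Vil}. By truncation and mollification, the supremum may be restricted to $\cF\cap C_b^\infty$. For $p=0$, the main case, $\bd$ is equivalent to the dual H\"older distance of \cite{FKM}. For $p=\beta$ it is $W_\beta$.

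\medskip
\noindent\textbf{The non-linear martingale problem.} For a matrix $A$, put
\[
L_A\varphi(x):=\int\delta\varphi(x;Az)\,\nu(dz),\qquad \delta\varphi(x;z):=\tfrac12\big(\varphi(x+z)+\varphi(x-z)\big)-\varphi(x).
\]
A \emph{flow} is a Borel map $\bQ:\R_+\to\cP_p$ whose moment $m_\bQ(t):=\int|x|^p\,\bQ(t)(dx)$ is locally bounded. To a flow we attach the operator
\[
\sA^\bQ_s\varphi(x):=\langle b(s,x,\bQ(s)),\nabla\varphi(x)\rangle+L_{\sigma(s,x,\bQ(s))}\varphi(x).
\]
A probability measure on the Skorokhod space $\mathscr D(\R_+,\R^d)$, with canonical process $y$, solves the non-linear martingale problem starting from $\mu$ if its marginals form a flow $\bQ$ with $\bQ(0)=\mu$, and $\varphi(y_t)-\int_0^t\sA_s^\bQ\varphi(y_s)\,ds$ is a martingale for every $\varphi\in C_c^\infty(\R^d)$. Solutions of martingale problems are the laws of weak solutions of the corresponding SDEs \cite{Kur}. We use this freely.

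\subsubsection*{Assumptions on the noise}
\begin{trivlist}
\item[\A{ND}] The symbol $\psi(\xi):=\int(1-\cos\langle\xi,z\rangle)\,\nu(dz)=c_\alpha\int|\langle\xi,\theta\rangle|^\alpha\,\omega(d\theta)$ satisfies $\kappa^{-1}|\xi|^\alpha\le\psi(\xi)\le\kappa|\xi|^\alpha$ for some $\kappa\ge1$.
\item[\A{AR$_\gamma$}] (Angular regularity of order $\gamma\in[0,1]$.) There is $K\ge1$ such that, for each $\eps\in(0,1]$, some $g_\eps\in C^1(\Sp)$ satisfies
\[
\|\omega-g_\eps\,d\theta\|_{\rm TV}\le K\eps^\gamma,\qquad \|g_\eps\|_{W^{1,1}(\Sp)}\le K\eps^{\gamma-1}.
\]
\end{trivlist}
Every $\omega$ satisfies \A{AR$_0$}, with $g_\eps=0$. For $0<\gamma<1$, the condition says that $\omega$ has a density in the Besov space $B^\gamma_{1,\infty}(\Sp)$. Condition \A{AR$_1$} holds for densities of bounded variation, hence under assumption \A{AC} of \cite{FKM}, and it always holds when $d=1$.

\subsubsection*{Assumptions on the coefficients}
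The maps $b$ and $\sigma$ are Borel on $\R_+\times\R^d\times\cP_p$, with values in $\R^d$ and $\R^d\otimes\R^d$.
\begin{trivlist}
\item[\A{UE}] The singular values of $\sigma(t,x,\mu)$ lie in $[\Lambda^{-1},\Lambda]$ for some $\Lambda\ge1$.
\item[\A{H$_\beta$}] The map $t\mapsto b(t,0,\delta_0)$ is locally bounded and, for all $t,x,y,\mu,\mu'$,
\begin{align*}
|b(t,x,\mu)-b(t,y,\mu')|&\le K\big(|x-y|^\beta+|x-y|+\bd(\mu,\mu')\big),\\
|\sigma(t,x,\mu)-\sigma(t,y,\mu')|&\le K\big(|x-y|^\beta+\bd(\mu,\mu')\big).
\end{align*}
\end{trivlist}
A bounded $\beta$-H\"older flat derivative gives the Lipschitz bound in the law. So the setting of \cite{FKM} is contained in the case $\beta=2\eta$, $p=0$, $\gamma=1$, in which \eqref{T} reduces to $\alpha+\beta>1$.

\begin{theorem}[\textbf{Well-posedness}]\label{THM}
Let $d\ge1$ and $\alpha\in(0,2)$. Assume \A{ND}, \A{AR$_\gamma$}, \A{UE}, \A{H$_\beta$} and \eqref{T}. Then, for every $\mu\in\cP_p$, the non-linear martingale problem starting from $\mu$ has a unique solution.
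\end{theorem}

\begin{theorem}[\textbf{Sharpness}]\label{SHARP}
In each of the following cases, \A{UE} and \A{H$_\beta$} hold with $p=0$, and equation \eqref{SDE} with $\xi=0$ has two strong solutions with different laws.
\begin{itemize}
\item[(i)] $\alpha+\beta\le1$, $d\ge1$, any $\omega$ satisfying \A{ND}, $\sigma=I$, and $b(\mu)=\int B\,d\mu$ for some bounded $\beta$-H\"older function $B$.
\item[(ii)] $\alpha+\gamma<1$, $d\ge2$, any $\beta$, some $\omega$ satisfying \A{ND} and \A{AR$_\gamma$}, $b=0$, and $\sigma(\mu)=\int\Sigma\,d\mu$ for some $\Sigma\in C_b^\infty$.
\item[(iii)] $\alpha+\gamma=1$, $\beta<\alpha$, $d\ge2$, some $\omega$ satisfying \A{ND} and \A{AR$_\gamma$}, $b=0$, and some $\sigma(t,x,\mu)$ which is Lipschitz in $x$.
\end{itemize}
When $\gamma=0$, the noise in (ii) and (iii) has independent coordinates. In all three cases the coefficients have bounded flat derivatives which are jointly $\beta$-H\"older, uniformly in time and in the law.
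\end{theorem}

The three cases cover every failure of \eqref{T}, and $\bd$ increases with $p$. Hence, for $d\ge2$ and every admissible $p$, \emph{condition \eqref{T} is necessary and sufficient for well-posedness in the class defined by} \A{ND}, \A{AR$_\gamma$}, \A{UE}, \A{H$_\beta$}. For $d=1$, the necessary and sufficient condition is $\alpha+\beta>1$.

\begin{corollary}[Strong well-posedness]\label{COR}
In the setting of Theorem \ref{THM}, suppose also that $\sigma$ is Lipschitz in $x$ and that $|b(t,x,\mu)-b(t,y,\mu)|\le K|x-y|^{\beta_1}$ for $|x-y|\le1$, uniformly in $(t,\mu)$, for some $\beta_1\in(1-\alpha/2,1)$. Then \eqref{SDE} has a strong solution, and pathwise uniqueness holds among solutions whose marginals form a flow.
\end{corollary}

Throughout the proof of Theorem \ref{THM} we fix a horizon $T$. The constants $C,c>0$ may change from line to line, and depend only on $T,d,\alpha,\beta,\gamma,p,\kappa,K,\Lambda$ unless otherwise stated. The modulus that governs the problem is
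\begin{equation}\label{rho}
\rho(h):=\begin{cases}h&\text{if }\alpha+\gamma>1,\\ h\,\ell(h)&\text{if }\alpha+\gamma=1,\\ h^{\alpha+\gamma}&\text{if }\alpha+\gamma<1,\end{cases}\qquad \rho(0):=0.
\end{equation}
It is continuous and increasing, and $\rho(Rh)\le R\rho(h)$ for $R\ge1$. When $\alpha+\beta>1$, we fix $\beta'$ with $(1-\alpha)_+<\beta'<\beta$ and set
\[
q:=\alpha\vee1,\qquad \zeta:=\frac{q-\beta'}{\alpha}\in(0,1),\qquad \kk(\tau):=\begin{cases}\ell(\tau)&\text{if }\beta\ge\alpha,\\ \tau^{-\zeta}&\text{if }\beta<\alpha.\end{cases}
\]
A \emph{linear pair} is a pair $(b,\sigma)$ which does not depend on the law and satisfies \A{UE} and \A{H$_\beta$}. The following proposition, proved in Section \ref{S3}, is the main step.

\begin{prop}[Sensitivity of the marginals w.r.t.\ the coefficients]\label{PROP}
Assume \A{ND}, \A{AR$_\gamma$}, $\alpha+\beta>1$ and $\alpha+\gamma\ge1$. The martingale problem of a linear pair is well posed for every initial law. Let $X^1,X^2$ be the solutions for two linear pairs $(b^1,\sigma^1)$, $(b^2,\sigma^2)$ with the same initial law in $\cP_p$, and assume that $b^1-b^2$ is bounded on $[0,T]\times\R^d$. Then, for $t\le T$,
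\begin{equation}\label{sens}
\bd([X^1_t],[X^2_t])\le C\int_0^t\Big\{(t-s)^{-\zeta}\,\|(b^1-b^2)(s,\cdot)\|_\infty+\kk(t-s)\,\rho\big(\|(\sigma^1-\sigma^2)(s,\cdot)\|_\infty\big)\Big\}\,ds.
\end{equation}
\end{prop}

It is combined with the next lemma, proved in Appendix \ref{APPB}.

\begin{lem}\label{VOLT}
Assume \eqref{T} and let $C_0>0$. For a bounded Borel function $y:[0,T]\to\R_+$, put
\[
\mathcal I[y](t):=C_0\int_0^t\big\{(t-s)^{-\zeta}y(s)+\kk(t-s)\rho(y(s))\big\}\,ds.
\]
If $y\le\mathcal I[y]$ on $[0,T]$, then $y=0$.
\end{lem}

We shall also use two standard facts. First, let $Z'$ be a symmetric pure jump L\'evy process whose L\'evy measure is at most $\nu$, and let $H$ be predictable with $|H|\le2\Lambda$. For $p'\in(0,1]$ with $p'<\alpha$,
\begin{equation}\label{mom}
\E\sup_{t\le T}\Big|\int_0^tH_s\,dZ'_s\Big|^{p'}\le C_{p'}.
\end{equation}
This follows from Doob's inequality for the jumps smaller than one, and from the subadditivity of $r^{p'}$ for the others. Second, by the singular Gronwall lemma \cite[Lemma 7.1.1]{Hen}, non-negative integrable functions on $[0,T]$ satisfy
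\begin{equation}\label{gron}
N(\tau)\le g(\tau)+C\int_0^\tau(\tau-\tau')^{-\zeta}N(\tau')\,d\tau'\quad\Longrightarrow\quad N(\tau)\le g(\tau)+C'\int_0^\tau(\tau-\tau')^{-\zeta}g(\tau')\,d\tau'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM}]
Freezing a flow $\bQ$ in the coefficients gives a linear pair. Let $X$ be the corresponding solution with initial law $\mu$, and set $\bT(\bQ)(t):=[X_t]$. Since $\bd(\bQ(s),\delta_0)\le1+m_\bQ(s)$, Gronwall's lemma gives the pathwise bound
\[
\sup_{s\le t}|X_s|\le C'\Big(1+|X_0|+\sup_{s\le T}\Big|\int_0^s\sigma\,dZ\Big|+\int_0^tm_\bQ(s)\,ds\Big),\qquad t\le T,
\]
where $C'$ also depends on $b(\cdot,0,\delta_0)$. By \eqref{mom} and $p\le1$,
\begin{equation}\label{mom2}
m_{\bT(\bQ)}(t)\le C''\Big(1+\int_0^tm_\bQ(s)\,ds\Big),
\end{equation}
where $C''$ depends on $\mu$ as well, but not on $\bQ$. So $\bT$ maps flows to flows. By the first assertion of Proposition \ref{PROP}, solutions of the non-linear problem correspond one-to-one to fixed points of $\bT$. By \eqref{sens} and \A{H$_\beta$}, for a suitable $C_0$,
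\begin{equation}\label{contr}
\bd\big(\bT(\bQ)(t),\bT(\bQ')(t)\big)\le\mathcal I\big[\bd(\bQ(\cdot),\bQ'(\cdot))\big](t),\qquad t\le T.
\end{equation}
Lemma \ref{VOLT} now shows that $\bT$ has at most one fixed point.

For existence, let $\bQ^0\equiv\mu$ and $\bQ^{n+1}:=\bT(\bQ^n)$. By \eqref{mom2}, the moments $m_{\bQ^n}$ are bounded on $[0,T]$ uniformly in $n$. The functions $y_N(t):=\sup_{n,n'\ge N}\bd(\bQ^n(t),\bQ^{n'}(t))$ are therefore bounded. They decrease to some $y$, and $y_{N+1}\le\mathcal I[y_N]$ by \eqref{contr}. Hence $y\le\mathcal I[y]$, and $y=0$. Since $T$ is arbitrary, $\bQ^n(t)$ converges in $\cP_p$ for every $t$, and the limit $\bQ$ is a flow. Dominated convergence in \eqref{contr}, applied to $\bQ^n$ and $\bQ$, gives $\bT(\bQ)=\bQ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
By Theorem \ref{THM}, all solutions with initial law $\mu$ have the same marginals, so they solve the same linear SDE. By \cite[Theorem 1.1]{CZZ}, a linear SDE driven by a non-degenerate $\alpha$-stable process has a unique strong solution if $\sigma$ is uniformly elliptic and Lipschitz and $b$ is bounded and $\beta_1$-H\"older, with $\beta_1\in(1-\alpha/2,1)$. Multiplying $b$ by cut-off functions gives pathwise uniqueness up to the exit time from any ball, hence globally. The Yamada--Watanabe theorem concludes.
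\end{proof}

\begin{remark}[On the scope of the results]\label{REM}\leavevmode
\begin{itemize}
\item[$\bullet$] Suppose that $\sigma$ does not depend on the law. Then the last term in \eqref{sens} vanishes, and the condition $\alpha+\gamma\ge1$ is used only to obtain \eqref{sigmamod} below. So the proof gives well-posedness under $\alpha+\beta\,(1\wedge(\alpha+\gamma))>1$, taking $\beta'=\beta(\alpha+\gamma)$ if $\alpha+\gamma<1$. If $\sigma$ depends on time only, \eqref{sigmamod} is trivial and $\alpha+\beta>1$ is enough for every non-degenerate $\omega$. This recovers the weak well-posedness theorem of \cite{HRW}.
\item[$\bullet$] With $p=\eta$, Corollary \ref{COR} contains the part of \cite[Theorem 1.1]{DH24} in which the drift depends on the law. The case $\alpha=\beta=1$ settles the critical case of \cite{ElJ} when $\sigma$ is uniformly elliptic and there is no Brownian term.
\item[$\bullet$] Our classification uses one exponent $\beta$ for both coefficients and both variables. We do not treat mixed classes, such as drifts which are only Lipschitz in total variation when $\alpha>1$. We also note that the example in Theorem \ref{SHARP}(iii), unlike the other two, depends on time.
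\end{itemize}
\end{remark}

\section{Sensitivity of the marginals w.r.t.\ the coefficients}\label{S3}

This section proves Proposition \ref{PROP}. Let $\cM$ be the set of matrices with singular values in $[(2\Lambda)^{-1},2\Lambda]$. A \emph{weight} is a $C^1$ function $w:(0,\infty)\to[0,1]$ with $|rw'(r)|\le4$. We write $L^w_A$ for the operator $L_A$ with $\nu(dz)$ replaced by $w(|z|)\nu(dz)$. We fix a weight $w_1$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$, and set $w_n:=w_1(\cdot/n)$.

The two lemmas below are proved in Appendix \ref{APPA}. The first is the only place where \A{AR$_\gamma$} is used.

\begin{lem}[Dependence of the stable operator on the matrix]\label{MOD}
Let $\lambda,M>0$ and let $v\in C_b^2$ satisfy $\|D^lv\|_\infty\le M\lambda^l$ for $l=0,1,2$. For every weight $w$ and all $A,B\in\cM$,
\[
\|(L^w_A-L^w_B)v\|_\infty\le CM\lambda^\alpha\rho(|A-B|).
\]
\end{lem}

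The second says that jumps of size $2^{-j}$ damp a function whose frequencies are close to a given vector of length about $2^j$.

\begin{lem}[Damping by the small jumps]\label{DAMP}
There are $\delta\in(0,1/8]$, $R\ge1$ and $\eps_0\in(0,1)$ with the following property. For $j\in\mathbb Z$, let
\[
\pi_j(dz):=(R2^{-j})^{-1-\alpha}\,\I_{\{r\le R2^{-j}\}}\,dr\,\omega(d\theta),\qquad M_j:=\pi_j(\R^d)=\omega(\Sp)R^{-\alpha}2^{j\alpha}.
\]
Let $1/2\le|\xi_0|\le2$, and let $v$ be bounded with Fourier transform supported in $2^j\bar B(\xi_0,\delta)$. Then, for all $x\in\R^d$ and $A\in\cM$,
\[
\Big|\int v(x+Az)\,\pi_j(dz)\Big|\le(1-\eps_0)M_j\|v\|_\infty.
\]
\end{lem}

\subsection{Frequency blocks and a priori controls}
Take a smooth function $\phi$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{j\in\mathbb Z}\phi(2^{-j}\xi)=1$ for $\xi\neq0$. Write it as a finite sum of smooth functions $\phi_i$, each supported in a ball $B(\xi_i,\delta)$ with $1/2\le|\xi_i|\le2$. Let $\Delta_{j,i}$ be the Fourier multiplier $\phi_i(2^{-j}\cdot)$, and $\Delta_j:=\sum_i\Delta_{j,i}$. The operator $\Delta_{j,i}$ is the convolution with $h_{j,i}:=2^{jd}h_i(2^j\cdot)$, where $h_i$ is a complex Schwartz function with zero integral. We fix $j_0\ge0$ with $R2^{-j_0}\le1$. Then $\pi_j\le w_n\nu$ for all $j>j_0$ and $n\ge1$.

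Let $(b,\sigma)$ be a linear pair, except that $\sigma$ is only required to take values in $\cM$. Assume that all the spatial derivatives of $b$ and $\sigma$ of order at least one exist and are bounded on $[0,T]\times\R^d$. Let $Z^n$ be the symmetric L\'evy process with L\'evy measure $w_n\nu$. Let $X^{s,x}$ solve the SDE with coefficients $(b,\sigma)$ and noise $Z^n$, starting from $x$ at time $s$. For $t\le T$ and $f\in\cF\cap C_b^\infty$, set
\begin{equation}\label{defu}
u(s,x):=\E f(X^{s,x}_t),\qquad s\le t.
\end{equation}
The jumps of $Z^n$ are bounded, so the derivatives of $x\mapsto X^{s,x}_t$ have moments of all orders, bounded in $(s,x)$ (see \cite[Chapters 3 and 4]{Kun}). Hence $u(s,\cdot)\in C_b^\infty$ uniformly in $s$. Moreover, in time-integrated form,
\begin{equation}\label{kolm}
\partial_su+\sA_su=0,\quad u(t,\cdot)=f,\qquad\text{where }\ \sA_s\varphi(x):=\langle b(s,x),\nabla\varphi(x)\rangle+L^{w_n}_{\sigma(s,x)}\varphi(x).
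\end{equation}

\begin{lem}[Regularity of the semigroup]\label{REG}
Under the assumptions of Proposition \ref{PROP}, for all $s<t$, $x,y\in\R^d$ and $A,B\in\cM$,
\begin{gather}
|u(s,x)-u(s,y)|\le C(1+|x-y|^p),\label{osc}\\
\|\nabla u(s,\cdot)\|_\infty\le C(t-s)^{-\zeta},\qquad \|(L_A-L_B)u(s,\cdot)\|_\infty\le C\,\kk(t-s)\,\rho(|A-B|).\label{reg}
\end{gather}
The constant does not depend on $n$, on $f$, on $b(\cdot,0)$, or on the bounds for the derivatives of $b$ and $\sigma$.
\end{lem}

\begin{proof}
\emph{Step 1: large scales.} If $p=0$, the oscillation of $f$ is at most $1$, and \eqref{osc} is clear. Let $p>0$, and let $\mathcal N^x$ be the stochastic integral in the equation for $X^{s,x}$. Since $|b(s,x)-b(s,y)|\le K(1+2|x-y|)$, Gronwall's lemma gives
\[
|X^{s,x}_t-X^{s,y}_t|\le C\big(1+|x-y|+\sup_{[s,t]}|\mathcal N^x|+\sup_{[s,t]}|\mathcal N^y|\big).
\]
As $\mathsf c(r)\le1+r^p$, estimate \eqref{osc} follows from \eqref{mom}.

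\emph{Step 2: reduction to the high frequencies.} For $\vartheta\in\{1,\alpha\}$ and $\tau\in[0,t]$, put
\[
N_\vartheta(\tau):=1+\sum_{j>j_0}\sum_i2^{j\vartheta}\|\Delta_{j,i}u(t-\tau,\cdot)\|_\infty.
\]
These functions are bounded, since $u(s,\cdot)\in C_b^\infty$ uniformly in $s$. We claim that, for every weight $w$,
\begin{equation}\label{N}
\|\nabla u(s,\cdot)\|_\infty\le CN_1(t-s),\qquad\|(L^w_A-L^w_B)u(s,\cdot)\|_\infty\le CN_\alpha(t-s)\,\rho(|A-B|).
\end{equation}
Write $S_ju:=u-\sum_{j'>j}\Delta_{j'}u$, which is the convolution of $u$ with a Schwartz function at scale $2^{-j}$. By \eqref{osc}, we have $\|\nabla S_{j_0}u\|_\infty\le C$, and $\|\Delta_ju\|_\infty\le C2^{-jp}$ for $j\le j_0$. Bernstein's inequality $\|D^l\Delta_ju\|_\infty\le C2^{jl}\|\Delta_ju\|_\infty$ then gives the first bound. As $j\to-\infty$, the function $S_ju$ stays bounded and its second derivatives tend to $0$ uniformly, so $L^w_AS_ju\to0$. Applying Lemma \ref{MOD} to each block, we get
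\[
\|(L^w_A-L^w_B)u\|_\infty\le C\rho(|A-B|)\sum_{j\in\mathbb Z}2^{j\alpha}\|\Delta_ju\|_\infty.
\]
The terms with $j\le j_0$ have a bounded sum because $p<\alpha$. This proves \eqref{N}.

\emph{Step 3: one block.} Let $j>j_0$ and $v:=\Delta_{j,i}u$. By \eqref{kolm}, $\partial_sv+\sA_sv=-g$, where
\[
g(s,x)=\int h_{j,i}(x-y)\Big\{\langle b(s,y)-b(s,x),\nabla u(s,y)\rangle+\big(L^{w_n}_{\sigma(s,y)}-L^{w_n}_{\sigma(s,x)}\big)u(s,y)\Big\}\,dy.
\]
Since $\alpha+\gamma\ge1$, we have $\rho(h)\le Ch^{\beta'/\beta}$ on $[0,4\Lambda]$. Hence
\begin{equation}\label{sigmamod}
\rho\big(|\sigma(s,y)-\sigma(s,x)|\big)\le C|x-y|^{\beta'}.
\end{equation}
From \eqref{N}, \eqref{sigmamod}, \A{H$_\beta$} and $\mathsf c(r)\le r^\beta+r$, we obtain
\begin{equation}\label{comm}
\|g(t-\tau,\cdot)\|_\infty\le C\big(2^{-j\beta}N_1(\tau)+2^{-j\beta'}N_\alpha(\tau)\big),\qquad\|v(t,\cdot)\|_\infty\le C2^{-j\beta}.
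\end{equation}

We now separate the jumps carried by $\pi_j$. Let $Y$ solve the SDE with coefficients $(b,\sigma)$, driven by the symmetric L\'evy process with L\'evy measure $w_n\nu-\pi_j\ge0$, with $Y_s=x$. Its generator $\tilde\sA_s$ satisfies
\[
\sA_sv=\tilde\sA_sv-M_jv+\Pi v,\qquad \Pi v(s,x):=\int v(s,x+\sigma(s,x)z)\,\pi_j(dz).
\]
The functions $v$, $\Pi v$ and $g$ are bounded, so It\^o's formula gives
\[
v(s,x)=\E\Big[e^{-M_j(t-s)}v(t,Y_t)+\int_s^te^{-M_j(s'-s)}(\Pi v+g)(s',Y_{s'})\,ds'\Big].
\]
Put $V(\tau):=\|v(t-\tau,\cdot)\|_\infty$ and $G(\tau):=\|g(t-\tau,\cdot)\|_\infty$. By Lemma \ref{DAMP},
\[
e^{M_j\tau}V(\tau)\le V(0)+\int_0^\tau e^{M_j\tau'}\big((1-\eps_0)M_jV(\tau')+G(\tau')\big)\,d\tau'.
\]
Gronwall's lemma then yields
\begin{equation}\label{block}
V(\tau)\le e^{-\eps_0M_j\tau}V(0)+\int_0^\tau e^{-\eps_0M_j(\tau-\tau')}G(\tau')\,d\tau'.
\end{equation}

\emph{Step 4: summation.} Let $E_\vartheta(\tau):=\sum_{j\ge0}2^{j\vartheta}e^{-\eps_0M_j\tau}$ for $\vartheta\in\R$. This is increasing in $\vartheta$. On $(0,T]$ we have $E_0\le C\ell$, and $E_\vartheta(\tau)\le C_\vartheta\tau^{-\vartheta/\alpha}$ for $\vartheta>0$. Summing \eqref{block} and using \eqref{comm}, we get for $\vartheta\in\{1,\alpha\}$
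\begin{equation}\label{sum}
N_\vartheta(\tau)\le C\Big(1+E_{\vartheta-\beta}(\tau)+\int_0^\tau\big\{E_{\vartheta-\beta}(\tau-\tau')N_1(\tau')+E_{\vartheta-\beta'}(\tau-\tau')N_\alpha(\tau')\big\}\,d\tau'\Big).
\end{equation}
All the kernels here are at most $E_{q-\beta'}(\tau)\le C\tau^{-\zeta}$, and $N_1,N_\alpha\le N_q$. Taking $\vartheta=q$ and using \eqref{gron} gives $N_q(\tau)\le C\tau^{-\zeta}$.

If $\beta\ge\alpha$, we return to \eqref{sum} with $\vartheta=\alpha$. Now $E_{\alpha-\beta}\le C\ell$, and $\int_0^\tau\ell(\tau-\tau')(\tau')^{-\zeta}d\tau'\le C$. Therefore
\[
N_\alpha(\tau)\le C\ell(\tau)+C\int_0^\tau(\tau-\tau')^{-\zeta}N_\alpha(\tau')\,d\tau',
\]
and $N_\alpha\le C\ell$ by \eqref{gron}. In all cases $N_1(\tau)\le C\tau^{-\zeta}$ and $N_\alpha\le C\kk$. With \eqref{N} for $w\equiv1$, this is \eqref{reg}.
\end{proof}

\subsection{Proof of Proposition \ref{PROP}}
Let $(b,\sigma)$ be a linear pair, and let $(b_n,\sigma_n)$ be its mollification in space at scale $1/n$. It satisfies \A{H$_\beta$} with the same $K$, its derivatives of order at least one are bounded, and
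\[
\sup_s\big(\|(b_n-b)(s,\cdot)\|_\infty+\|(\sigma_n-\sigma)(s,\cdot)\|_\infty\big)\le Cn^{-\beta}.
\]
In particular, $\sigma_n$ takes values in $\cM$ for large $n$. Let $\sA^{(n)}_s$ be the operator in \eqref{kolm} built from $(b_n,\sigma_n,w_n)$.

\subsubsection*{Existence}
Let $X^{(n)}$ solve the SDE with coefficients $(b_n,\sigma_n)$, noise $Z^n$ and a given initial law. By Gronwall's lemma and \eqref{mom}, the variables $\sup_{[0,T]}|X^{(n)}|$ are tight. The $b_n$ are locally bounded and the $\sigma_n$ are bounded, uniformly in $n$, so Aldous' criterion gives tightness in $\mathscr D(\R_+,\R^d)$. For $\varphi\in C_c^\infty$, the functions $\sA^{(n)}_s\varphi$ converge uniformly to $\langle b,\nabla\varphi\rangle+L_\sigma\varphi$. This limit is continuous in $x$ and bounded on $[0,T]\times\R^d$. Hence every limit point solves the martingale problem for $(b,\sigma)$.

\subsubsection*{Sensitivity and uniqueness}
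For $i=1,2$, let $X^i$ be \emph{any} solution for $(b^i,\sigma^i)$ with initial law $\mu$, and let $\sA^i_s$ be the corresponding operator. Take $(b,\sigma)=(b^2,\sigma^2)$ above. For $f\in\cF\cap C_b^\infty$, let $u_n$ be the function \eqref{defu} built from $(b_n,\sigma_n,w_n)$. Then
\[
(\partial_s+\sA^i_s)u_n=\langle b^i-b_n,\nabla u_n\rangle+(L_{\sigma^i}-L_{\sigma_n})u_n+(L_{\sigma_n}-L^{w_n}_{\sigma_n})u_n.
\]
For fixed $n$ the right-hand side is bounded, and so is $u_n$. It\^o's formula therefore gives
\[
\E f(X^i_t)=\int u_n(0,x)\,\mu(dx)+\int_0^t\E\big[(\partial_s+\sA^i_s)u_n(s,X^i_s)\big]\,ds.
\]
The first two terms of $(\partial_s+\sA^i_s)u_n$ are estimated by \eqref{reg}. By \eqref{osc}, the third is at most $C\int_{|z|\ge n}(1+|z|^p)\,\nu(dz)\le Cn^{p-\alpha}$. We subtract the identities for $i=1$ and $i=2$, and let $n\to\infty$. The integral for $i=2$ tends to $0$. We find that $|\E f(X^1_t)-\E f(X^2_t)|$ is bounded by the right-hand side of \eqref{sens}. Taking the supremum over $f$ proves \eqref{sens}.

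The bound on $|\E f(X^1_t)-\E f(X^2_t)|$ uses no moment of $\mu$, and it holds from any initial time. When the two pairs coincide, it shows that the initial law determines the one-dimensional marginals. By \cite[Theorem 4.4.2]{EK}, this implies uniqueness for the martingale problem.\hfill$\square$

\section{Non-uniqueness beyond the thresholds}\label{S4}

This section proves Theorem \ref{SHARP}. Constants may depend on all the fixed parameters. We write $Z^{[k]}$, $X^{[k]}$ for the $k$-th coordinates of $Z$ and $X$.

The first two examples reduce to an ordinary differential equation, as do those of \cite{DH24,ElJ}. We use the following observation. Let $F$ be bounded and continuous on $\R_+\times\R$. Let $\underline m\in C^1([0,1])$ satisfy $\underline m(0)=0$ and $\underline m'\le F(t,\underline m)$. Then
\begin{equation}\label{peano}
m'=F(t,m),\quad m(0)=0,\qquad\text{has a global solution with }m\ge\underline m\text{ on }[0,1].
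\end{equation}
Indeed, Peano's theorem gives a solution of $m'=F(t,m\vee\underline m)$ on $[0,1]$ with $m(0)=0$. On any interval where $m<\underline m$, we have $(m-\underline m)'\ge0$, so there is no such interval. Peano's theorem then continues $m$ beyond $t=1$.

\subsection{The case $\alpha+\beta\le1$}
This is a bounded variant of the example in \cite{DH24}, which is given there for $\alpha\in(1/2,1)$. Let $\varphi(r):={\rm sgn}(r)(|r|\wedge1)^{1-\alpha}$, which is bounded and $\beta$-H\"older. Set $B(y):=K_0\varphi(y_1)e_1$, with $K_0$ to be chosen. The process $Z_t+m(t)e_1$ solves \eqref{SDE} as soon as
\[
m'=F(t,m):=K_0\,\E\varphi\big(m+Z^{[1]}_t\big),\qquad m(0)=0.
\]
By symmetry, $m=0$ is a solution. Let $Y:=Z^{[1]}_1$ and $\underline m(t):=t^{1/\alpha}$. Since $\varphi$ is odd and non-decreasing, scaling and symmetry give, for $t\le1$,
\[
F(t,\underline m)=\frac{K_0}2\,\E\big[\varphi(\underline m(1+Y))+\varphi(\underline m(1-Y))\big]\ge\frac{K_0}2\,\PP(|Y|\le1)\,t^{1/\alpha-1}.
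\]
For $K_0$ large this is at least $\underline m'(t)$, and \eqref{peano} gives a second solution. This proves (i).

\subsection{The case $\alpha+\gamma<1$}
Here and in the next subsection, $\gamma<1$ and the noise is defined by its symbol:
\[
\psi(\xi):=\sum_{k=1}^d|\xi_k|^\alpha\quad\text{if }\gamma=0,\qquad
\psi(\xi):=\int_{(0,1)^{d-1}}\Big|\xi_1+\sum_{k=2}^du_k\xi_k\Big|^\alpha u_2^{\gamma-1}\,du\quad\text{if }\gamma>0.
\]
Condition \A{ND} holds because $\psi>0$ on $\Sp$. Let $\gamma>0$. In the charts $u\mapsto\pm(1,u)/|(1,u)|$, the density of $\omega$ is a smooth function times $u_2^{\gamma-1}\I_{(0,1)^{d-1}}(u)$. Its translate by $h$ differs from it by $O(|h|^\gamma)$ in $L^1$. Mollification at scale $\eps$ therefore gives \A{AR$_\gamma$}.

We identify $(\xi_1,\xi_2)$ with $(\xi_1,\xi_2,0,\dots,0)$. The jump coefficient will be a shear $S(a)$, defined by
\[
S(a)z:=z+az_1e_2,\qquad\text{so that}\qquad S(a)^*(\xi_1,\xi_2)=(\xi_1+a\xi_2,\xi_2).
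\]
These matrices satisfy \A{UE} for $|a|\le2$. Put $D(a):=\psi(a,1)-\psi(0,1)$. Explicitly,
\[
D(a)=|a|^\alpha\quad\text{if }\gamma=0,\qquad D(a)=\int_0^1\big(|u+a|^\alpha-u^\alpha\big)u^{\gamma-1}\,du\quad\text{if }\gamma>0.
\]
In both cases $D(a)\ge ca^{\alpha+\gamma}$ on $[0,1]$. For $\gamma>0$, this is seen by restricting the integral to $(0,a)$.

Let $\psi_0:=\psi(0,1)$, and choose $\lambda>0$ with $\psi(\lambda,0)=\psi_0$. Define
\[
\sigma(\mu):=\int S(\cos\lambda y_1-\cos y_2)\,\mu(dy)=S\Big(\int(\cos\lambda y_1-\cos y_2)\,\mu(dy)\Big).
\]
For a continuous function $a$, let $X_t:=\int_0^tS(a(s))\,dZ_s$ and $m(t):=\int_0^tD(a(s))\,ds$. Then
\[
\E\cos\lambda X^{[1]}_t=e^{-\psi_0t},\qquad \E\cos X^{[2]}_t=e^{-\psi_0t-m(t)}.
\]
So $X$ solves \eqref{SDE} if $a(t)=e^{-\psi_0t}(1-e^{-m(t)})$. Thus each non-negative solution of
\[
m'=F(t,m):=D\big(e^{-\psi_0t}(1-e^{-m_+})\big),\qquad m(0)=0,
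\]
gives a solution of \eqref{SDE}. One of them is $m=0$. On $[0,1]^2$ we have $F(t,m)\ge cm^{\alpha+\gamma}$. As $\alpha+\gamma<1$, we can apply \eqref{peano} with $\underline m(t):=c't^{1/(1-\alpha-\gamma)}$ and $c'$ small. This gives a second solution, with a different value of $\E\cos X^{[2]}_t$, and proves (ii).

\begin{remark}
For $\alpha<1$, the same example works for \emph{every} non-degenerate $\omega$ which charges a hyperplane, for instance one with an atom. Choose coordinates such that $\int_{\{\theta_2=0\}}|\theta_1|^\alpha\,\omega(d\theta)>0$. By dominated convergence, $D(a)/|a|^\alpha$ tends to $c_\alpha$ times this integral as $a\to0$, and the argument above applies.
\end{remark}

\subsection{The case $\alpha+\gamma=1$ and $\beta<\alpha$}
A shear of size $\eps$ now changes the law only by about $\eps\log(1/\eps)$. The idea is to collect this logarithm at a frequency $\lambda$ with $\lambda^\beta\asymp\log(1/\eps)$. There it pays for the H\"older norm of the test function, and the law reacts in the short time $\lambda^{-\alpha}$. We first build two linear equations whose marginals are far enough apart. We then define $\sigma$ so that it can tell them apart.

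\subsubsection*{The two processes}
Set $\varkappa:=\beta/(\alpha-\beta)$, so that $(\varkappa+1)\beta/\alpha=\varkappa$. For $t\in(0,1]$, define
\[
\eps_t:=\exp(-t^{-\varkappa}),\qquad \lambda_t:=2^{n(\varkappa+1)/\alpha}\quad\text{if }2^{-n-1}<t\le2^{-n}.
\]
Then $\eps_t$ is increasing, $\lambda_t\ge1$ is non-increasing, and
\begin{equation}\label{lam}
(2t)^{-\varkappa-1}\le\lambda_t^\alpha\le t^{-\varkappa-1},\qquad\lambda_t^\beta\le t^{-\varkappa}.
\end{equation}
Let $t_0\le1/2$ be small, to be fixed. Put
\[
a_t(x):=\eps_t\big(\cos\lambda_tx_2+\cos\lambda_{2t}x_2\big)\quad\text{for }0<t\le t_0,\qquad a_t:=0\quad\text{otherwise}.
\]
Since $\eps_t\lambda_t$ is bounded, $a_t$ is Lipschitz uniformly in $t$. Let $X$ be the strong solution of $dX_t=S(a_t(X_{t^-}))\,dZ_t$ with $X_0=0$. We compare it with $Z$. None of the constants below depends on $t_0$.

For $\xi=(\xi_1,\xi_2)$, It\^o's formula and variation of constants give
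\begin{equation}\label{duh}
\E\cos\langle\xi,X_t\rangle-e^{-t\psi(\xi)}=-\int_0^te^{-(t-s)\psi(\xi)}\,\E\Big[\big(\psi(\xi_1+a_s(X_s)\xi_2,\xi_2)-\psi(\xi)\big)\cos\langle\xi,X_s\rangle\Big]ds.
\end{equation}
Note that $e^{-t\psi(\xi)}=\E\cos\langle\xi,Z_t\rangle$. As $\alpha\le1$, we have $|\psi(\xi+\xi')-\psi(\xi)|\le\psi(\xi')$. Hence, for $t\le t_0$,
\begin{equation}\label{rough}
\big|\E\cos\langle\xi,X_t\rangle-e^{-t\psi(\xi)}\big|\le C(\eps_t|\xi_2|)^\alpha.
\end{equation}

\subsubsection*{A resonance estimate}
For $|\xi_1|\le1$, $t\le t_0$ and $\xi:=(\xi_1,\lambda_t)$, set
\[
J_t(\xi_1):=\lambda_t^\alpha\int_0^te^{-(t-s)\psi(\xi)}\,\E\big[a_s(X_s)\cos\langle\xi,X_s\rangle\big]\,ds.
\]
We claim that, if $t_0$ is small,
\begin{equation}\label{res}
J_t(\xi_1)\ge c\,\eps_t.
\end{equation}
The function $a_s(x)\cos\langle\xi,x\rangle$ is $\eps_s/2$ times the sum of four cosines. Their frequencies are $(\xi_1,\lambda_t\pm\lambda_s)$ and $(\xi_1,\lambda_t\pm\lambda_{2s})$, whose second components are at most $2\lambda_s$ in modulus. By \eqref{rough}, the expectation of each cosine at $X_s$ is a positive number plus an error $O((\eps_s\lambda_s)^\alpha)$. If $s\in[t/2,t]$, then $\lambda_t\in\{\lambda_s,\lambda_{2s}\}$, so one of the frequencies is $(\xi_1,0)$. Therefore
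\[
\E\big[a_s(X_s)\cos\langle\xi,X_s\rangle\big]\ge\eps_s\big(c\,\I_{\{s\ge t/2\}}-C(\eps_s\lambda_s)^\alpha\big).
\]
By \A{ND}, $\psi(\xi)$ is comparable to $\lambda_t^\alpha$. The negative term thus contributes at most $C\eps_t\sup_{s\le t}(\eps_s\lambda_s)^\alpha=o(\eps_t)$ to $|J_t|$ as $t\to0$. In the positive term we keep only $s\in[t-\lambda_t^{-\alpha},t]$. By \eqref{lam}, this interval lies in $[t/2,t]$ for small $t$, and on it
\[
s^{-\varkappa}-t^{-\varkappa}\le\varkappa(t/2)^{-\varkappa-1}\lambda_t^{-\alpha}\le C.
\]
So $\eps_s\ge c\eps_t$ and $e^{-(t-s)\psi(\xi)}\ge c$ there. This proves \eqref{res}.

\subsubsection*{The test functions}
We now find functions $f_t$ such that, for $t\le t_0$ with $t_0$ small,
\begin{equation}\label{gap}
\|f_t\|_\infty\le C,\qquad\|\nabla f_t\|_\infty\le C\lambda_t,\qquad \mathsf M_t:=\E f_t(X_t)-\E f_t(Z_t)\ge c\,t^{-\varkappa}\eps_t.
\end{equation}

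Suppose first that $\alpha<1$, so that $\gamma=1-\alpha>0$. For $|a|\le1/2$,
\[
D(a)=\alpha a\log(1/|a|)+O(|a|).
\]
Indeed, the range $u\le2|a|$ contributes $O(|a|)$ to the integral defining $D$, while for $u\ge2|a|$ the integrand is $\alpha a/u+O(a^2/u^2)$. If $|a|\le2\eps_t$, then $|a\log(|a|/\eps_t)|\le C\eps_t$, and so $D(a)=\alpha t^{-\varkappa}a+O(\eps_t)$. Take $f_t(y):=-\cos\lambda_ty_2$. Since $\psi(a\lambda,\lambda)-\psi(0,\lambda)=\lambda^\alpha D(a)$, formula \eqref{duh} gives
\[
\mathsf M_t=\alpha t^{-\varkappa}J_t(0)+O(\eps_t).
\]
Now \eqref{gap} follows from \eqref{res}.

Suppose next that $\alpha=1$, so that $\gamma=0$ and $\psi(\xi)=|\xi_1|+|\xi_2|$. The symbol is Lipschitz, and the logarithm has to come from many frequencies. Let $h:=\eps_t^{1/2}$, $N:=\lfloor1/h\rfloor$, and
\[
f_t(y):=\sin(\lambda_ty_2)\sum_{n=1}^N\frac{\sin(nhy_1)}n=\sum_{n=1}^N\frac{\cos(\lambda_ty_2-nhy_1)-\cos(\lambda_ty_2+nhy_1)}{2n}.
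\]
The partial sums of $\sum_n\sin(nr)/n$ are uniformly bounded, and $Nh\le1$. This gives the first two bounds in \eqref{gap}. For small $t$ and $s\le t$, we have $|a_s|\lambda_t\le2\eps_t\lambda_t\le h$. Hence, when $|\xi_1|\ge h$,
\[
\psi(\xi_1+a_s\lambda_t,\lambda_t)-\psi(\xi_1,\lambda_t)={\rm sgn}(\xi_1)\,a_s\lambda_t.
\]
By \eqref{duh} and \eqref{res},
\[
\mathsf M_t=\sum_{n=1}^N\frac{J_t(-nh)+J_t(nh)}{2n}\ge c\,\eps_t\log N\ge c'\,t^{-\varkappa}\eps_t.
\]

\subsubsection*{The non-linear coefficient}
Let $\chi(r):=\sin(\pi r/2)$. For $0<t\le t_0$, define
\[
\sigma(t,x,\mu):=S\bigg(a_t(x)\,\chi\Big(\frac{\int f_t\,d\mu-\E f_t(Z_t)}{\mathsf M_t}\Big)\bigg),
\]
and set $\sigma:=I$ at other times. This coefficient satisfies \A{UE} and is Lipschitz in $x$. The only non-zero entry of its flat derivative is $\mathsf M_t^{-1}\chi'(\cdots)\,a_t(x)f_t(y)$, up to the usual normalization. By \eqref{gap} and \eqref{lam}, its $C^\beta$ norm in $(x,y)$ is at most $C\eps_t\lambda_t^\beta/\mathsf M_t\le C$. In particular, \A{H$_\beta$} holds with $p=0$.

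Finally, $\sigma(t,x,[Z_t])=I$ and $\sigma(t,x,[X_t])=S(a_t(x))$. So both $Z$ and $X$ solve \eqref{SDE}. Their laws differ because $\mathsf M_t>0$. This proves (iii), and completes the proof of Theorem \ref{SHARP}.\hfill$\square$

\appendix

\section{Controls on the stable operator}\label{APPA}

\subsection{Proof of Lemma \ref{MOD}}
The class of weights is invariant under dilations. Replacing $v$ by $M^{-1}v(\cdot/\lambda)$, we may assume that $\lambda=M=1$. Let $h:=|A-B|>0$. Since $\|L^w_Av\|_\infty\le C$, we may also assume that $h\le1/(4\Lambda)$. Then $A_\tau:=B+\tau(A-B)$ is invertible for $\tau\in[0,1]$, with $|A_\tau^{-1}|\le4\Lambda$.

Fix $x$ and set $F(z):=\delta v(x;z)$, so that $|F|\le2$ and $|\nabla F(z)|\le1\wedge|z|$. Take a smooth $\chi\ge0$ supported in $[1/2,2]$ with $\sum_{k\in\mathbb Z}\chi(2^{-k}r)=1$ for $r>0$. Then
\[
(L^w_A-L^w_B)v(x)=\sum_{k\in\mathbb Z}I_k,\qquad I_k:=\int\big(F(Az)-F(Bz)\big)\chi(2^{-k}|z|)\,w(|z|)\,\nu(dz).
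\]
We have $|F(Az)-F(Bz)|\le Ch|z|^2$, so $\sum_{k\le0}|I_k|\le Ch$.

Let $k\ge1$. Choose $\eps:=h\vee2^{-k}$ and write $\omega=(\omega-g_\eps\,d\theta)+g_\eps\,d\theta$. On the support of the integrand,
\[
|F(Az)-F(Bz)|\le C(1\wedge h2^k)=Ch/\eps.
\]
By \A{AR$_\gamma$}, the first part of $\omega$ therefore contributes at most $C2^{-k\alpha}h\eps^{\gamma-1}$ to $|I_k|$. The second part contributes $\int(F(Az)-F(Bz))G(z)\,dz$, where
\[
G(z):=\chi(2^{-k}|z|)\,w(|z|)\,\frac{g_\eps(z/|z|)}{|z|^{d+\alpha}},\qquad\int\big(|G|+|z||\nabla G|\big)\,dz\le C2^{-k\alpha}\eps^{\gamma-1}.
\]
An integration by parts gives
\[
\frac d{d\tau}\int F(A_\tau z)G(z)\,dz=-\int F(A_\tau z)\,{\rm div}\big(G(z)A_\tau^{-1}(A-B)z\big)\,dz.
\]
So this contribution is also at most $C2^{-k\alpha}h\eps^{\gamma-1}$. Altogether,
\[
\sum_{k\ge1}|I_k|\le Ch\sum_{2\le2^k\le1/h}2^{k(1-\alpha-\gamma)}+Ch^\gamma\sum_{2^k>1/h}2^{-k\alpha}\le C\rho(h),
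\]
in each of the three cases of \eqref{rho}.\hfill$\square$

\subsection{Proof of Lemma \ref{DAMP}}
By scaling we may take $j=0$. By \A{ND}, we have $\int|\langle A\theta,\xi_0\rangle|^\alpha\,\omega(d\theta)\ge c$, and the integrand is at most $(4\Lambda)^\alpha$. Hence there is $c_1\in(0,1)$, independent of $A$ and $\xi_0$, such that
\[
\Theta:=\{\theta\in\Sp:\ |\langle A\theta,\xi_0\rangle|\ge2c_1\}\qquad\text{satisfies}\qquad\omega(\Theta)\ge c_1\,\omega(\Sp).
\]
Let $\delta:=\frac18\wedge\frac{c_1}{4\Lambda}$. For $\theta\in\Theta$, we have $|\langle A\theta,\xi\rangle|\ge c_1$ on $B(\xi_0,2\delta)$. Take a smooth function $\chi$ supported in $B(0,2)$ and equal to $1$ near $\bar B(0,1)$. The multiplier $\chi((\xi-\xi_0)/\delta)/(\mathrm i\langle A\theta,\xi\rangle)$ has a kernel whose $L^1$ norm is at most some $C_1\ge1$, uniformly in $\theta\in\Theta$, $A$ and $\xi_0$. Applying it to $v$ gives a function $V$ with $\langle A\theta,\nabla V\rangle=v$ and $\|V\|_\infty\le C_1\|v\|_\infty$. Thus
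\[
\Big|\int_{-R}^Rv(x+rA\theta)\,dr\Big|=|V(x+RA\theta)-V(x-RA\theta)|\le2C_1\|v\|_\infty,\qquad\theta\in\Theta.
\]
Choose $R:=2C_1$. By the symmetry of $\omega$,
\[
\Big|\int v(x+Az)\,\pi_0(dz)\Big|=\frac1{2R^{1+\alpha}}\Big|\int_{\Sp}\int_{-R}^Rv(x+rA\theta)\,dr\,\omega(d\theta)\Big|\le R^{-\alpha}\Big(\omega(\Sp)-\frac{\omega(\Theta)}2\Big)\|v\|_\infty.
\]
The lemma follows with $\eps_0:=c_1/2$.\hfill$\square$

\section{The Volterra inequality on the line $\alpha+\gamma=1$}\label{APPB}

We prove Lemma \ref{VOLT}. If $\alpha+\gamma>1$, then $\rho(h)=h$ and $\kk(\tau)\le C\tau^{-\zeta}$, so the lemma follows from \eqref{gron}. In the remaining case, $\kk=\ell$ and $\rho(h)=h\,\ell(h)$. We construct arbitrarily small strict supersolutions.

For $A\ge1$ and $M\ge e^{AT}$, set
\[
U(t):=\exp(Me^{-At})\ge e,\qquad W(t):=e^{-U(t)},\qquad t\in[0,T].
\]
Fix $t$ and let $\Gamma:=AU(t)\log U(t)\ge eA$. The function $-U'=AU\log U$ is decreasing, so $U(s)-U(t)\ge\Gamma(t-s)$ for $s\le t$. Moreover, $\rho(W)\le2Ue^{-U}$, and $r\mapsto re^{-r/2}$ decreases on $[2,\infty)$. Hence
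\[
W(s)\le W(t)\,e^{-\Gamma(t-s)},\qquad\rho(W(s))\le2U(t)W(t)\,e^{-\Gamma(t-s)/2}.
\]
We have $\int_0^\infty\ell(\tau)e^{-\Gamma\tau/2}\,d\tau\le C\Gamma^{-1}\log\Gamma$ and $\log\Gamma\le(2+\log A)\log U(t)$. Therefore
\[
\mathcal I[W](t)\le CC_0\Big(\Gamma^{\zeta-1}+\frac{U(t)\log\Gamma}\Gamma\Big)W(t)\le CC_0\Big(A^{\zeta-1}+\frac{2+\log A}A\Big)W(t).
\]
We fix $A$, independently of $M$, so large that $\mathcal I[W]\le W/2$.

Let $R_*:=\sup_{[0,T]}y/W$, which is finite. If $R_*\ge1$, then $\rho(R_*h)\le R_*\rho(h)$ gives
\[
y\le\mathcal I[R_*W]\le R_*\,\mathcal I[W]\le R_*W/2,
\]
which contradicts the definition of $R_*$. So $y\le W$. Letting $M\to\infty$ gives $y=0$.\hfill$\square$

\end{document}
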